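\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Test Sets of Every Codimension for Polynomials Invariant under a Finite Reflection Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be an irreducible finite reflection group and let $\HH_k$ be the union of the $k$-dimensional flats of its reflection arrangement. We determine the least degree of a $\W$-invariant polynomial which is nonnegative on $\HH_k$ but not everywhere, for all $\W$ and $k$ except $\W=E_8$, $k=3$, where we place it between $20$ and $24$. This extends the codimension one theorem of Acevedo and Velasco and shows that their conjectural half-degree principle holds exactly in types $A$, $B$, $I_2$ and $F_4$. We also prove the conjecture of Friedl, Riener and Sanyal that a nonempty real variety defined by the first $k$ basic invariants meets $\HH_k$.
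\end{abstract}
\maketitle

\section{Introduction}

Symmetry can reduce the number of variables needed to decide whether a real polynomial is nonnegative. A set $X$ is a \emph{witness set} for a family of polynomials if every member which is nonnegative on $X$ is nonnegative everywhere. For the invariants of a reflection group the natural candidates are unions of flats, and the aim of this article is to find the degrees in which they work.

Let $\Phi$ be an irreducible root system spanning a euclidean space $V$ of dimension $n\geq2$. Let $\W$ be its reflection group and let $\eta_1,\dots,\eta_n$ be basic invariants, of degrees $2=d_1\leq\dots\leq d_n$. A \emph{flat} is an intersection of reflecting hyperplanes. We write $\HH_k$ for the union of the flats of dimension $k$, and $\Psi_k=(\eta_1,\dots,\eta_k)$. The closest earlier results are the following.

\begin{theorem*}[Timofte \cite{Ti}, see also \cite{R}]
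In types $A_n$ and $B_n$, $\HH_k$ is a witness set for the invariants of degree less than $2d_{k+1}$, for $1\leq k<n$.
\end{theorem*}

\begin{theorem*}[Acevedo--Velasco \cite{AV} for forms, \cite{FRS} in general]
For every $\W$, $\HH_{n-1}$ is a witness set for the invariants of degree less than $2d_n$.
\end{theorem*}

\begin{theorem*}[Friedl--Riener--Sanyal \cite{FRS}]
The equality $\Psi_k(V)=\Psi_k(\HH_k)$ holds if $k\in\{1,n-1\}$, and for all $k$ if $\W$ is not one of $H_4,E_6,E_7,E_8$.
\end{theorem*}

Acevedo and Velasco conjectured that Timofte's bound $2d_{k+1}$ is valid for forms invariant under any reflection group. Friedl, Riener and Sanyal conjectured that their equality holds for the four remaining groups, and obtained partial results for them from parabolic subgroups. Our first theorem provides witness sets of every codimension.

\begin{theorem}\label{A}
Let $1\leq k<n$ and let $N_k$ be given by Table~\ref{T}. A $\W$-invariant polynomial of degree less than $N_k$ is nonnegative on $V$ if and only if it is nonnegative on $\HH_k$.
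\end{theorem}

\begin{table}[ht]
\caption{Degree bounds for the witness sets $\HH_k$.}\label{T}
\begin{tabular}{|c|l|l|}
\hline
Root system & Degrees $d_i$ & $N_1,\dots,N_{n-1}$\\ \hline
$A_n,\ B_n,\ I_2(m)$ & & $N_k=2d_{k+1}$\\ \hline
$D_n$, $n\geq4$ & $2,4,\dots,2n-2$ and $n$ & $N_k=\max(6,4k)$\\ \hline
$E_6$ & $2,5,6,8,9,12$ & $8,10,12,16,24$\\ \hline
$E_7$ & $2,6,8,10,12,14,18$ & $8,12,16,20,24,36$\\ \hline
$E_8$ & $2,8,12,14,18,20,24,30$ & $12,16,20,28,36,40,60$\\ \hline
$F_4$ & $2,6,8,12$ & $12,16,24$\\ \hline
$H_3$ & $2,6,10$ & $10,20$\\ \hline
$H_4$ & $2,12,20,30$ & $20,30,60$\\ \hline
\end{tabular}
\end{table}

The first row is Timofte's theorem, and the last entry of each row is the theorem of Acevedo and Velasco. For an $E_8$-invariant of degree $26$, for example, their theorem leaves a problem in seven variables, while Theorem~\ref{A} leaves problems in four. With one possible exception, no entry can be increased.

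\begin{theorem}\label{B}
If $(\W,k)\neq(E_8,3)$, there is a $\W$-invariant polynomial of degree $N_k$ which is nonnegative on $\HH_k$ but not on $V$. For $(E_8,3)$ there is one of degree at most $24$. It can be chosen to be a form if $-1\in\W$, and also if $k=1$ and $\W$ is $D_n$ or $E_6$.
\end{theorem}

\begin{cor}
The conjecture of Acevedo and Velasco holds for an irreducible group $\W$ and all $k\geq1$ if and only if $\W$ is $A_n$, $B_n$, $I_2(m)$ or $F_4$. For every pair $(\W,k)\neq(E_8,3)$, the set $\HH_k$ is a witness set for the invariants of degree less than $2d_k$.
\end{cor}

For sparse invariants no degree bound is needed. Our last theorem proves the conjecture of Friedl, Riener and Sanyal in full.

\begin{theorem}\label{C}
For every irreducible $\W$ and every $k\geq1$ we have $\Psi_k(V)=\Psi_k(\HH_k)$. Thus every nonempty semialgebraic set defined by polynomials in $\RR[\eta_1,\dots,\eta_k]$ meets $\HH_k$.
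\end{theorem}

We have not been able to close the gap between Theorems~\ref{A} and~\ref{B} for $(E_8,3)$. We expect the larger value to be correct.

\begin{conjecture}
For $E_8$, $\HH_3$ is a witness set for the invariants of degree less than $24$.
\end{conjecture}

\section{Preliminaries}

We use the coordinates and the numbering of simple roots $\alpha_i$ of \cite{Bo}. Let $\Sph$ be the unit sphere, $\Psi=\Psi_n$ the Chevalley mapping and $\Omega=\Psi(V)$. Let $\Phi_v$ be the set of roots orthogonal to $v$, so that $v\in\HH_k$ if and only if $\rank\Phi_v\geq n-k$. \emph{Faces} are faces of chambers. For $v\in\RR^n$, $\sigma_i$ denotes the $i$-th elementary symmetric function of $v_1^2,\dots,v_n^2$. The following facts are standard \cite{Bo,H,St}.

\begin{enumerate}
\item[(F1)] $\Psi$ maps a closed chamber homeomorphically onto $\Omega$. The stabilizer $\W_v$ is the reflection group of $\Phi_v$, and the map of affine spaces $V/\W_v\to V/\W$ is a local isomorphism at $v$. In particular $\Psi$ immerses the open face containing $v$, with tangent space $T_v:=\operatorname{im}d\Psi_v$.
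\item[(F2)] A Coxeter element has an eigenvector $\xi\in V_\CC$ with eigenvalue $e^{2\pi i/h}$, where $h=d_n$ is the Coxeter number. We call $\xi$ a \emph{Coxeter vector}. Up to a constant, the discriminant $\prod_{\alpha\in\Phi}\alpha$ is monic of degree $n$ in $\eta_n$.
\end{enumerate}

In type $E$ we use the miniversal deformations of the simple curve singularities,
\begin{align*}
E_6:\ F&=y^3+x^4+t_2x^2y+t_5xy+t_6x^2+t_8y+t_9x+t_{12},\\
E_7:\ F&=y^3+x^3y+t_2x^4+t_6x^3+t_8xy+t_{10}x^2+t_{12}y+t_{14}x+t_{18},\\
E_8:\ F&=y^3+x^5+t_2x^3y+t_8x^2y+t_{12}x^3+t_{14}xy+t_{18}x^2+t_{20}y+t_{24}x+t_{30}.
\end{align*}

\begin{theorem}[\cite{Br,Sl,KM}; over $\mathbb{Q}$, \cite{Sh,Sh2}]\label{model}
The base of the miniversal deformation of a simple singularity is isomorphic to $V_\CC/\W$, compatibly with the gradings, in such a way that the singular points of the fiber over $v$ correspond, type by type, to the irreducible components of $\Phi_v$. In type $E$ the $t_d$ can be taken to be real basic invariants of degree $d$; we then write $F_v$ for $F$. In type $E_8$, for generic $v$, the quadratic polynomials $y(x)$ for which $F_v(x,y(x))$ is a square have leading coefficients $\langle\alpha,v\rangle^{-2}$, $\alpha\in\Phi$.
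\end{theorem}

When the degrees are distinct, the fibers of $\Psi_k$ do not depend on the choice of basic invariants. In type $E$ we use the $t_d$ unless we say otherwise.

\begin{lemma}\label{parabola}
Let $\W=E_8$ and $v\in V$. If $F_v(x,x^2/z+ax+b)$ is a square in $\CC[x]$, then $z$ is real and positive.
\end{lemma}
\begin{proof}
The triples $(t,y(x),Z(x))$ with $\deg y=2$ and $F(x,y(x))=Z(x)^2$ form an irreducible variety. Indeed, the leading coefficients of $y$ and $Z$ are $u^{-2}$ and $u^{-3}$ for some $u\neq0$. The other two coefficients of $y$, the value $Z(0)$ and $t_2,t_8,t_{14},t_{20}$ are free and determine the rest. By Theorem~\ref{model}, the polynomial $\prod_\alpha(u-\langle\alpha,v\rangle)$ in $u$ and $t$ vanishes on a dense subset of this variety, hence on all of it. So $z=u^2$ with $u$ real.
\end{proof}

For $E_6$ we also use the power sums $S_d$ of the $27$ minuscule weights, which are basic invariants for $d=2,5,6,8,9,12$ \cite{Co}. Write $V=L\oplus\RR^4$, where $L=\{\zeta\in\RR^3:\sum\zeta_i=0\}$ is the flat orthogonal to $D_4$. As linear forms, the weights are
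\begin{equation}\label{27}
-2\zeta_i,\qquad \zeta_1\pm v_j,\qquad \zeta_2+\tfrac12(\pm v_1\pm\dots\pm v_4),\qquad \zeta_3+\tfrac12(\pm v_1\pm\dots\pm v_4),
\end{equation}
with an even number of minus signs for $\zeta_2$ and an odd number for $\zeta_3$.

\section{Geometry of the fibers of the maps $\Psi_k$}

In types $A$ and $B$ the first $m$ invariants have independent differentials on every open face of dimension $m$. This fails in general, as the point $(1,1,1,1,0)$ shows for $D_5$ \cite{FRS}. We begin by showing that in type $E$ it fails by at most one.

\begin{lemma}\label{rank}
Let $\W$ be of type $E$ and $v\in V\setminus\{0\}$. Let $T\subseteq\RR^n$ be $T_v$, or a limit of spaces $T_{v'}$ with $v'\to v$, and put $m=\dim T$. The projection of $T$ to the first $m-1$ coordinates is surjective. If $m<n$, its projection to the first $m+1$ coordinates is injective.
\end{lemma}
\begin{proof}
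Let $\mu_i$ be the monomial multiplying the $i$-th invariant in $F$. The $\mu_i$ have decreasing weights and form a basis of $J_v=\RR[x,y]/(\partial_xF_v,\partial_yF_v)$, which we identify with $\RR^n$. The graded algebra associated with the weight filtration is $J_0$.

The singularities of $F_v=0$ do not change along an open face, so every element of $T_v$ lies in the local Jacobian ideal at each singular point. The elements with this property form an ideal of $J_v$ of codimension $\rank\Phi_v$, and by (F1) this ideal is $T_v$. By continuity $T$ is also an ideal.

Let $\Lambda$ be the set of $i$ such that $\mu_i$ is the leading monomial of an element of $T$. We claim that $j\in\Lambda$ and $i\leq j-2$ imply $i\in\Lambda$. By inspection $\mu_j$ divides $\mu_i$ in $J_0$ (for $E_7$ use $x^3=-3y^2$), except for $\mu_j=y$, $\mu_i=x^3$ in $E_8$. In that case $T$ contains some $y-ax-b$. Since $\partial_yF_v=0$ in $J_v$, it also contains $3(ax+b)^2+t_2x^3+t_8x^2+t_{14}x+t_{20}$. Here $t_2\neq0$ because $v$ is real and nonzero. This proves the claim.

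As $|\Lambda|=m$, we get $\{1,\dots,m-1\}\subseteq\Lambda\subseteq\{1,\dots,m+1\}$, which is the assertion.
\end{proof}

\begin{lemma}\label{H4}
For $\W=H_4$, the differential of $\Psi_3$ is surjective outside $\HH_2$.
\end{lemma}
\begin{proof}
By (F1) it suffices to consider a reflecting hyperplane. The restriction of $\Psi_3$ to it has finite fibers by (F2), so its Jacobian is a nonzero form of degree $1+11+19=31$. The Jacobian vanishes on the $15+10+6=31$ two-dimensional flats in the hyperplane, of types $A_1^2$, $A_2$ and $I_2(5)$. It therefore has no other zeros.
\end{proof}

To prove Theorem~\ref{A} we will pass, through points outside $\HH_k$, curves along which all invariants of low degree are affine. Most of them are the curves of \cite{AV} for a reflection subgroup. The use of subgroups in this problem goes back to \cite{FRS}.

\begin{lemma}\label{arc}
Let $v\in\Sph$ and let $\Phi'\subseteq\Phi$ be an irreducible subsystem disjoint from $\Phi_v$, with Coxeter number $h>2$. There is a nonconstant arc $v(s)$ in $\Sph$ with $v(0)=v$ along which every $\W$-invariant of degree less than $2h$ is affine in $s$. An invariant form of degree $h$ which does not vanish at a Coxeter vector of $\Phi'$ is nonconstant along the arc.
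\end{lemma}
\begin{proof}
The basic invariants of the group of $\Phi'$ acting on $V$ are local coordinates at $v$. Add $s$ to the one of degree $h$ and keep the others fixed. The others have smaller degree, so they vanish at the Coxeter vector. Both statements follow.
\end{proof}

\begin{lemma}\label{sub}
Let $r=\rank\Phi_v$. Unless $(\Phi,\Phi_v)$ is $(E_6,D_4)$ or $(F_4,B_2)$, there is a subsystem disjoint from $\Phi_v$ of the following Coxeter type.
\[
\begin{array}{c|cccccc}
r&1&2&3&4&5&6\\ \hline
E_6&D_5&A_5&A_4&A_3\\
E_7&E_6&D_6&D_5&D_4\text{ or }A_5&A_3\\
E_8&E_7&E_7&E_6&D_6\text{ or }E_6&D_5&D_4\text{ or }A_4\\
F_4&B_4&B_3\text{ or }D_4\\
H_3&I_2(5)\\
H_4&H_3&H_3
\end{array}
\]
For $(E_8,A_1^3)$ there is one of type $E_7$.
\end{lemma}
\begin{proof}
The case $r=1$ holds because $\W$ is transitive on the roots of each length. Let $r\geq2$, and conjugate so that $\Phi_v$ is generated by simple roots.

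If $\Phi_v$ is reducible, or of type $A_r$ or $I_2(5)$, there is a root $\alpha$ with $\rank(\Phi_v\cap\alpha^\perp)\leq r-2$. In the reducible case take a root whose support is the interior of a shortest path joining two components. Otherwise take $\alpha\in\Phi_v$. We now work in $\Phi\cap\alpha^\perp$.
\begin{itemize}
\item For $E_6$ it is $A_5$. There $v$ has at least $8-r$ distinct coordinates, which give $A_{7-r}$.
\item For $E_7$ it is $D_6$. There $v$ has at least $8-r$ coordinates with distinct absolute values, which give $D_{8-r}$.
\item For $E_8$ it is $E_7$, and we apply the row of $E_7$.
\item For $F_4$ and $H_4$ it has Coxeter type $B_3$ and $H_3$, and is itself disjoint from $\Phi_v$.
\end{itemize}

In $E_7$ it remains to treat $D_4$ and $D_5$. The first is conjugate to $\{\alpha_2,\alpha_5,\alpha_7\}^\perp$, which misses $\langle\alpha_2,\alpha_4,\alpha_5,\alpha_6,\alpha_7\rangle=A_5$. The second is conjugate to $\langle\alpha_2,\dots,\alpha_6\rangle$, which meets $\alpha_7^\perp=D_6$ in $D_4$. So $v$ has three distinct absolute values there, one of them zero, and we get $D_3=A_3$.

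In $E_8$, the system $D_5=\langle\alpha_1,\dots,\alpha_5\rangle$ meets the standard $D_8$ in $D_4$, which gives $D_5$ in the same way. If $\Phi_v=D_4$, take the $E_6$ orthogonal to an $A_2\subset\Phi_v$. If $\Phi_v=E_6$, take a $D_4$ containing $\Phi_v^\perp=A_2$. If $\Phi_v=D_6$, take an $A_4$ containing $\Phi_v^\perp=A_1^2$. Finally, $A_1^3$ is conjugate to $\langle\alpha_2,\alpha_3,\alpha_5\rangle$, which misses $\alpha_4^\perp$.
\end{proof}

\begin{lemma}\label{plane}
If $v\in\Sph$ and $(\Phi,\Phi_v)$ is $(E_6,D_4)$ or $(F_4,B_2)$, then $\Psi_3(v)$ lies in the convex hull of $\Psi_3(\HH_1\cap\Sph)$.
\end{lemma}
\begin{proof}
For $E_6$ scale the sphere so that $S_2=12$. On $L$ we have $S_d=(8+(-2)^d)\sum\zeta_i^d$. Hence $(S_5,S_6)=(cs,18+4s^2)$ with $c\neq0$ and $|s|\leq1$, and $s=\pm1$ gives points of $\HH_1$. A root lies in $\HH_1$ and gives $(0,12)$. The claim follows from $12+10|s|\leq18+4s^2\leq22$.

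For $F_4$ take $\eta_2=\sigma_1\sigma_2-6\sigma_3$ and $\eta_3=\sigma_2^2-3\sigma_1\sigma_3+12\sigma_4$. The flat $v_3=v_4=0$ gives the arc $(s,s^2)$, $0\leq s\leq\frac14$. The lines through $(1,0,0,0)$, $(1,1,1,0)$, $(2,1,1,0)$ and $(1,1,0,0)$ give the points $(0,0)$, $(\frac19,0)$, $(\frac5{36},\frac1{144})$ and $(\frac14,\frac1{16})$, whose convex hull contains the arc.
\end{proof}

For three types of faces of $E_8$ we need curves which are affine only up to second order.

\begin{lemma}\label{E8}
Let $\W=E_8$ and let $v\in\Sph$ have $\Phi_v$ of type $A_1$, $A_1A_2$ or $A_3$. For small real $s$ there are points $v(s)\in\Sph$ with
\[F_{v(s)}=F_v+sG+s^2\gamma+O(s^3),\]
where $\gamma\in\RR$ and $G$ is a nonconstant element of $\langle1,x,y,x^2,xy\rangle$. In type $A_1$ we can take $\gamma=0$ and $G\in\langle1,x,y\rangle$.
\end{lemma}
\begin{proof}
The curve $F_v=0$ has at most one singular point of each type, so these points are real. We freely use translations and shears $y\mapsto y+ax$, which preserve both spaces of polynomials $G$.

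\emph{Step 1: a normal form for $A_1A_2$ and $A_3$.}
A vertical line meets the curve with total multiplicity three. Hence neither the line joining the cusp and the node, nor the tangent at the $A_3$ point, is vertical. Move this line to $y=0$, and the cusp or the $A_3$ point to the origin. Put $w=x(x+e_6)$, where $(-e_6,0)$ is the node, and $e_6=0$ for $A_3$. Then $w$ divides the coefficient of $y$ in $F_v$ and $w^2$ divides $F_v(x,0)$. So
\[F_v=y^3+x(e_4y^2+e_2wy+w^2)+q(y,w)\]
for a real quadratic form $q$. With $C(z)=z^3+e_2z^2+e_4z+e_6$ we have
\[F_v(x,w/z)=w^2z^{-3}\bigl(x^2+C(z)x+zq(1,z)\bigr).\]
By Lemma~\ref{parabola},
\begin{equation}\label{R}
R(z)=C(z)^2-4zq(1,z)\quad\text{has only real nonnegative roots.}
\end{equation}
For $A_3$ the quadratic part of $F_v$ is $q_0y^2$ with $q_0\neq0$. Since $4q_0$ is the product of the roots of $R(z)/z$, we have $q_0>0$.

\emph{Step 2: the local shape of $\Omega$.}
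In this step we also allow $\Phi_v=A_2$. Near a point of type $A_r$, $r\geq2$, the splitting lemma and Weierstrass preparation write the nearby polynomials $F$ as
\[\pm u^2+\text{unit}\cdot(\tau^{r+1}+c_2\tau^{r-1}+\dots+c_{r+1})\]
in local coordinates $u,\tau$. Near a node with quadratic part $Q$, let $c$ be the critical value of $F$. By versality the functions $c_i$ and $c$ of $t$ are part of a coordinate system. They vanish along the ray through $v$, so $t_2$ can be added to it.

Near $\Psi(v)$, the set $\Omega$ is the closure of one component of the complement of the discriminant. By (F1) its tangent cone is the product of $T_v$ with one ray for each singular point. For cubics and quartics, every component other than the real-rooted one has a tangent cone of dimension at least two. So on $\Omega$ the polynomial in $\tau$ is real-rooted.

The sign of $u^2$ is $+$ at $A_3$ points by Step 1. Every face of type $A_2$ is adjacent to one of type $A_3$, so by continuity the sign is $+$ at all cusps. A cusp therefore splits, in the interior of $\Omega$, into a minimum with negative value and a saddle with positive value. Every wall is adjacent to a face of type $A_2$. By continuity again, $Q$ is never negative definite, and $\Omega$ lies on the side $c\det Q\leq0$.

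It now suffices to find $F_s=F_v+sG+s^2\gamma$ along which $c_3$ and $c_4$ are $O(s^3)$, and $c_2$ and $c\det Q$ are nonpositive multiples of $s^2$ up to $O(s^3)$. Deleting the error terms then gives points of $\Omega$ with the same $t_2$.

At a node, $c\det Q=s^2\det\hat Q+O(s^3)$, where $\hat Q$ is the quadratic part of $F_s$ in the three variables $x,y,s$. Note that $\det\hat Q\leq0$ whenever $\hat Q$ restricts on some plane to the square of a real linear form.

\emph{Step 3: type $A_1$.}
Let $G=0$ be a line through the node on which $Q\geq0$, and use the plane $G=0$.

\emph{Step 4: type $A_1A_2$.}
Here $(y,w)$ are local coordinates at both singular points. By Step 2, $q=H^2/4$ with $H=e_5y+e_3w$ real. By \eqref{R}, the factor $C(Z^2)+Z(e_3Z^2+e_5)$ of $R(Z^2)$ has only real roots. If $4e_6>e_3^2$, let $\lambda$ be one of them; it is nonzero. Otherwise let $\lambda=0$. Take $G=\lambda H-2xy$ and $\gamma=\lambda^2$. At the node,
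\[\hat Q=-e_6(e_4y^2+e_2wy+w^2)+\tfrac14(H+2\lambda s)^2+2e_6sy.\]
If $\lambda=0$, this equals $(e_3^2/4-e_6)w^2$ on the plane $y=0$. If $\lambda\neq0$, on the plane $w=\lambda^2y$ it is the square of $\bigl(\frac12(e_3\lambda^2+e_5)+e_6/\lambda\bigr)y+\lambda s$.

At the cusp, up to terms of order four in $(y,w,s)$,
\[F_s=\tfrac14(H+2\lambda s)^2+e_6^{-1}\bigl(y^3C(w/y)-2swy\bigr).\]
We need the cubic term to split into real linear factors on the plane $H+2\lambda s=0$. If $\lambda=0$ it has a double factor there. If $\lambda\neq0$, eliminating $s$ and putting $z=w/y$ gives $\lambda C(z)+z(e_3z+e_5)$. This cubic has the root $\lambda^2$. Its other two roots have product $-e_6/\lambda^2<0$, so they are real.

\emph{Step 5: type $A_3$.}
Write $e_2=-a$, $e_4=b$ and $q=q_0((y+\theta w)^2-\nu w^2)$. The curve $\partial_yF_v=0$ is $y=-\theta x^2+\frac{a+2b\theta}{2q_0}x^3+\cdots$. Along it $\frac12\partial_y^2F_v=q_0+bx-3\theta x^2+\cdots$ and $F_v=-q_0\nu x^4+\cdots$, so $\nu\neq0$. Consider the two choices
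\[(G,\gamma)=(xy,\,0),\qquad (G,\gamma)=\bigl((2q_0+bx)y+2q_0\theta x^2,\ q_0\bigr).\]
Modulo $s^3$, the critical value of $F_s$ with respect to $y$ is
\[x^2\Bigl(-q_0\nu x^2+gsx-\frac{\rho}{4q_0}s^2+\text{higher order terms}\Bigr),\]
where $(g,\rho)=(-\theta,1)$ and $(g,\rho)=(a+b\theta,\,b^2+12q_0\theta)$ respectively. Thus $c_3$ and $c_4$ are $O(s^3)$, and $c_2=(2\nu\rho-3g^2)s^2/(8q_0^2\nu^2)+O(s^3)$. One of the two choices works unless
\begin{equation}\label{both}
3\theta^2<2\nu\qquad\text{and}\qquad 3(a+b\theta)^2<2\nu(b^2+12q_0\theta).
\end{equation}

Assume \eqref{both}. The five positive roots of $R(z)/z$ have elementary symmetric functions
\[2a,\qquad a^2+2b,\qquad 2ab+4q_0(\theta^2-\nu),\qquad b^2-8q_0\theta,\qquad 4q_0.\]
By homogeneity we may assume that the largest root is $1$. Then $q(1,1)\geq0$, so $(1+\theta)^2\geq\nu>\frac32\theta^2$. This gives $\sqrt\nu\leq1+\theta<6$.

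The third symmetric function is positive and less than $2ab$, so $b>0$. The power sums satisfy $p_1=2a$, $p_2=2a^2-4b$ and $p_3<2a^3-6ab$. Now $p_2^2\leq p_1p_3$ gives $4b<a^2$, and then $p_2\leq p_1$ gives $a<2$. Hence $a>2b$ and
\[a+b\theta>b(1+\sqrt\nu)>\tfrac76\,b\sqrt\nu.\]
The fourth symmetric function is at least five times the fifth, so $b^2\geq(20+8\theta)q_0\geq12q_0\theta$. The second inequality in \eqref{both} now yields $\frac{49}{12}\nu b^2<4\nu b^2$, which is false.
\end{proof}

We close the section with a way of lifting counterexamples from parabolic subgroups.

\begin{definition}
The group $\W$ has \emph{property $\cP(k,s)$} if there are a fiber $X$ of $\Psi_k$ and an affine function of $\eta_{k+1},\dots,\eta_{k+s}$ which is positive on $X\cap\HH_k$ and negative somewhere on $X$.
\end{definition}

Let $\omega\in\HH_1\cap\Sph$ have an irreducible stabilizer $\W'$, whose basic invariants $\eta'_j$ on $\omega^\perp$ have degrees $d'_1<\dots<d'_{n-1}$. We call $(\W,\W')$ \emph{admissible} if
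\begin{enumerate}
\item[(i)] the fiber of $\Psi_2$ through $\omega$ is $\W\omega$, and
\item[(ii)] $\eta_1,\dots,\eta_l,\eta'_l,\dots,\eta'_{n-1}$ are local coordinates on $V/\W'$ at $\omega$, for $2\leq l\leq n$.
\end{enumerate}

\begin{lemma}\label{lift}
Let $(\W,\W')$ be admissible, $k\geq2$ and $d'_{k+s-1}<2d'_k$. If $\W'$ has $\cP(k-1,s)$, then $\W$ has $\cP(k,s)$.
\end{lemma}
\begin{proof}
Let $X'$ and $\ell'$ be the fiber and the function for $\W'$, and choose $u\in X'$ with $\ell'(u)<0$. Let $X_\eps$ be the fiber of $\Psi_k$ through $\omega+\eps u$. By (i) it shrinks to $\W\omega$ as $\eps\to0$, so we need only consider points $v\in X_\eps$ near $\omega$. Let $v'$ be the component of $v$ in $\omega^\perp$ and put $\Delta_j=\eta'_j(v')-\eta'_j(\eps u)$.

By (ii) with $l=k$, the values of an analytic function on $V/\W'$ at $v$ and at $\omega+\eps u$ differ by $O(\max_{j\geq k}|\Delta_j|)$. Applied to $\eta'_1$, this gives $v'=O(\eps)$. Hence all such differences are $O(\eps^{d'_k})$, and $v'/\eps$ accumulates only on $X'$.

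Next use (ii) with $l=k+s$ and Taylor's formula at $\omega+\eps u$. For $k\leq j<k+s$, $\Delta_j$ agrees on $X_\eps$ with an affine function of $\eta_{k+1},\dots,\eta_{k+s}$, up to an error $O(\eps^{2d'_k}+\max_{i\geq k+s}|\Delta_i|)=o(\eps^{d'_j})$. So some affine function of these invariants equals $\ell'(v'/\eps)+o(1)$ on $X_\eps$. Since $v\in\HH_k$ if and only if $v'\in\HH_{k-1}(\W')$, it has the required signs for small $\eps$.
\end{proof}

\begin{lemma}\label{pairs}
The pairs $(E_6,D_5)$, $(E_7,E_6)$, $(E_8,E_7)$, $(H_3,I_2(5))$ and $(H_4,H_3)$ are admissible. In each case there is an affine function $g$ of $\eta_2$ which is nonnegative on $\Sph$ and vanishes at $\omega$ to order exactly two.
\end{lemma}
\begin{proof}
We use the polynomial method for spherical designs \cite{DGS}. Let $p$ be the monic polynomial whose roots are the values $\langle\lambda,\omega\rangle\neq\pm1$, $\lambda\in\W\omega$. Its degree is $2,2,3,2,7$ respectively. Put $s_\lambda=\langle\lambda,v\rangle$ and
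\[g(v)=\sum_{\lambda\in\W\omega}(1-s_\lambda^2)\,p(s_\lambda)^2,\]
with $1-s_\lambda$ in place of $1-s_\lambda^2$ for $E_6$. As $\deg g<d_3$, it is affine in $\eta_2$ on $\Sph$. Each term is nonnegative on $\Sph$ and vanishes at $\omega$, and the term $\lambda=\omega$ does so to order two. This also proves (ii) for $l=2$, while (F1) gives it for $l=n$.

At a zero of $g$ outside $\W\omega$ all the $p(s_\lambda)$ would vanish. But $\sum(1+s_\lambda)p(s_\lambda)$ has degree less than $d_2$, so on $\Sph$ it is the constant $2p(1)\neq0$. This proves (i).

It remains to prove (ii) in type $E$ for $3\leq l<n$. The family $F$ induces a deformation of the singular point of $F_\omega=0$. This gives a submersion $t\mapsto t'$ onto the base $\omega^\perp_\CC/\W'$ of its miniversal deformation, which matches the discriminants. Both quotient maps ramify to order two along the discriminant, so the submersion lifts to a germ $(V_\CC,\omega)\to(\omega^\perp_\CC,0)$. Thus the coordinate $t'_d$ vanishes to order at least $d$ at $\omega$. It follows that the last $n-l$ differentials $dt'_d$ span the same space as $d\eta'_l,\dots,d\eta'_{n-1}$.

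These differentials read off the $n-l$ components of lowest weight in the local algebra of the singular point. The common kernel of $d\eta_1,\dots,d\eta_l$ is spanned by the first $n-l$ of the monomials $1,x,y,x^2,xy$. After a translation and a shear, $F_\omega$ is $y^3+axy^2+x^4$, $y^3+x^3y+ax^4$ or $y^3+ax^3y+x^5$ with $a\neq0$. The weights of $(x,y)$ at the singular point are proportional to $(2,3)$, $(3,4)$ and $(2,3)$. In each case those monomials are the $n-l$ basis elements of lowest weight, which proves (ii).
\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that an invariant $f$ of degree less than $N=N_k$ is nonnegative on $\HH_k$ and, after scaling, negative somewhere on $\Sph$. For $(E_8,1)$, $f$ agrees on $\Sph$ with an invariant of degree at most $8$, and we take $N=10$ instead.

We first dispose of $(D_n,1)$. On the sphere $|v|^2=n$, an invariant of degree less than $6$ is affine in $a=\sigma_2/\binom n2$ and $b=v_1\cdots v_n$. Maclaurin's inequalities give $|b|\leq a^{n/4}\leq a\leq1$. The vertices $(0,0)$ and $(1,\pm1)$ of this triangle are attained on $\HH_1$, so $f$ cannot exist.

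In the other cases let $l$ be the number of degrees $d_i<N$. Then $l>k$ and $N\leq2d_l$. Choose $\eps>0$ so small that the minimum of
\[\tilde f=f-\eps(\eta_1^2+\dots+\eta_l^2)\]
on $\Sph$ is not attained on $\HH_k$. Let $M$ be the fiber of $\Psi_l$ through a minimizer. It consists of minimizers and has the following properties.
\begin{enumerate}
\item[(a)] $M\cap\HH_k=\emptyset$.
\item[(b)] $d\Psi_l$ is not surjective at any point of $M$, since $\tilde f$ is strictly concave in $\eta_l$.
\item[(c)] Every arc of Lemma~\ref{arc} with $2h\geq N$ and $v(0)\in M$ lies in $M$, since otherwise $\tilde f$ would be strictly concave along it.
\end{enumerate}

Let $v\in M$. In types $A$, $B$ and $D$, property (a) provides coordinates of $v$ which carry a subsystem $A_{k+1}$, $B_{k+1}$ or $D_{k+1}$ disjoint from $\Phi_v$. It has $2h=N$, and $\sum v_i^h$ is nonconstant along its arc. This contradicts (c).

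For the other groups we claim that $M$ contains an arc. If $\Phi_v$ is empty, use $\Phi'=\Phi$. Otherwise $1\leq\rank\Phi_v\leq n-k-1$, and Lemma~\ref{sub} provides a subsystem with $2h\geq N$ except in three situations, none of which can occur.
\begin{itemize}
\item $\W=H_4$ and $k=2$. Here (a) and (b) contradict Lemma~\ref{H4}.
\item $k=1$ and $(\Phi,\Phi_v)$ is $(E_6,D_4)$ or $(F_4,B_2)$. Here $\tilde f$ is a concave function of $\Psi_3$ on $\Sph$, so by Lemma~\ref{plane} its minimum is attained on $\HH_1$.
\item $\W=E_8$, and either $k=6$ with $\Phi_v=A_1$, or $k=4$ with $\Phi_v=A_1A_2$ or $A_3$. In the first case $f$ is affine in $t_{20},t_{24},t_{30}$. In the second it is affine in $t_{14},t_{18},t_{20},t_{24}$ and independent of $t_{30}$. Along the curve of Lemma~\ref{E8}, the coefficient of $s^2$ in $\tilde f$ is therefore negative, which is impossible at a minimum.
\end{itemize}

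So $M$ contains an arc. This excludes $l=n$. It also excludes $l=n-1$, because then $M\subseteq\HH_{n-1}$ by (b), and $M$ is finite by (F2). The remaining cases are $H_4$ with $l=2$, $E_6$ with $l=3$, $E_7$ with $l=2,4$, and $E_8$ with $l=2,4,5$. In all of them $M\subseteq\HH_l$, by (b) and Lemmas~\ref{rank} and~\ref{H4}.

If $l=2$, then $\eta_2$ is constant on an arc of the unit circle of a two-dimensional flat. So $M$ contains the whole circle and meets $\HH_1$, contradicting (a).

If $l>2$, then $M\cap\HH_{l-1}$ is finite by Lemma~\ref{rank}, so some $v\in M$ has $\rank\Phi_v=n-l$. Lemma~\ref{sub} gives a subsystem disjoint from $\Phi_v$ of type $A_4$ if $l=3$, of type $D_5$ if $l=4$, and of type $E_6$ if $l=5$. Its Coxeter number $h=5,8,12$ satisfies $h<N\leq2h$. At its Coxeter vector $\xi$ some $t_d$ is nonzero, and necessarily $h\mid d$. If $t_h(\xi)=0$, then $\W=E_8$ and $F_\xi=y^3+x^5+t_{24}x$ defines a smooth curve. This contradicts Theorem~\ref{model}, since $D_5$ and $E_6$ are orthogonal to roots of $E_8$. Hence $t_h$ is nonconstant along the arc through $v$, contradicting (c).
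\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{A} it suffices to find examples of at most the stated degree. Let $N\geq4$ be even, and let $f$ be an invariant of degree at most $N$ which is positive on $\HH_k\cap\Sph$ and negative somewhere on $\Sph$. For large $K$, the polynomial $f+K(|v|^2-1)^2(|v|^2+1)^{N/2-2}$ is an example of degree at most $N$. If $f$ is even, we can instead homogenize it with $|v|^2$.

If $\cP(k,s)$ holds for the fiber over $c$ and the function $\ell$, we may take $f=\ell+K\sum_{i=2}^k(\eta_i-c_i)^2$. So $\cP(k,s)$ gives an example of degree $\max(2d_k,d_{k+s})$ whenever this number is even.

For dimension reasons there is a point $c\in\Psi_{k+1}(\Sph)\setminus\Psi_{k+1}(\HH_k)$. Then $f=\sum_{i\leq k+1}(\eta_i-c_i)^2-\eps$ has degree $2d_{k+1}$, as in \cite{AV,FRS}. This settles the types $A,B,I_2,F_4$ and the case $k=n-1$.

\emph{Type $D_n$.}
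For $n\geq3$ the sextic $\sum v_i^2\bigl((n-1)v_i^2-|v|^2\bigr)^2$ vanishes only at the multiples of the signed permutations of $(1,\dots,1,0)$. These lines are not in $\HH_1(D_n)$, so subtracting a small constant settles $k=1$. In other words, $B_n$ with the invariants $\sigma_i$ has $\cP(1,2)$ relative to the flats of $D_n$.

The pair $(B_n,B_{n-1})$ is admissible, since $\sigma_2$ vanishes only on the axes and $\sigma_i=v_1^2\sigma'_{i-1}+\sigma'_i$. The proof of Lemma~\ref{lift} applies unchanged to the flats of $D_n$ and $D_{n-1}$. It yields $\cP(k,2)$ in the same sense for $2\leq k\leq n-2$, hence examples of degree $4k$. In particular $D_5$, with its own invariants, has $\cP(1,3)$ and $\cP(2,3)$.

\emph{Property $\cP(1,2)$ for $H_3,H_4,E_7,E_8$.}
Take $\omega$ and $g$ from Lemma~\ref{pairs}. It suffices to find an invariant $\phi$ of degree $d_3$ which vanishes to order at least four at $\omega$ and is positive on $(\HH_1\cap\Sph)\setminus\W\omega$. Then $K\phi-g+\eps$ has the required signs for large $K$ and small $\eps$.

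For $H_3$ let $\lambda_1,\dots,\lambda_6$ be unit vectors on the fivefold axes. The conic $C_i=5\langle\lambda_i,v\rangle^2-|v|^2$ passes through the five $\lambda_j$ with $j\neq i$. Take $\phi=\sum_{i<j}(C_iC_j\det(\lambda_i,\lambda_j,v))^2$. By B\'ezout's theorem any other point lies on at most one of the conics, so $\phi$ is positive there.

For the other groups we take
\[\phi=\sum_{w\in\W}\prod_{\beta\in B}\langle w\beta,v\rangle^2,\]
where $B$ is a set of $d_3/2$ roots. We need every conjugate of $\omega$ to be orthogonal to at least two elements of $B$, and every other fundamental weight to have a conjugate orthogonal to none.

For $H_4$, identify the roots up to sign with the rotation group of the icosahedron. Two roots are orthogonal exactly when their quotient is an involution. Let $B$ be a dihedral subgroup of order $10$. It contains five involutions, and its other five cosets, which are conjugate under $B$, contain two each. This gives the first condition. Each of $A_3$, $A_2A_1$ and $I_2(5)A_1$ has at most six positive roots, so it meets $wB$ in at most one root on average. It meets some $wB$ in two, because all orthogonal pairs of roots are conjugate. So it misses some $wB$.

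For $E_7$ and $E_8$, fix a Fano plane on $\{1,\dots,7\}$ in which $\{5,6,7\}$ is a line. For $I$ a line or the whole set, put $\beta_I=\frac12(e_8+\sum_{i\in I}e_i-\sum_{i\leq7,\,i\notin I}e_i)$. These are eight orthogonal roots of $E_8$. Each involves all of $\alpha_1,\dots,\alpha_6$, and it involves $\alpha_7$ if $I$ meets $\{6,7\}$. For $E_8$ let $B$ consist of the six roots of the latter kind. By Bessel's inequality every root is orthogonal to at least two of them. For $E_7$ let $B$ consist of the four with $7\notin I$. All their signed half-sums are roots, so every minuscule weight is orthogonal to at least two of them.

\emph{Property $\cP(1,3)$ for $E_6$.}
Define $\phi$ as above, where $B$ consists of four orthogonal roots whose sum is twice a root $\theta$. We claim that $\phi$ vanishes exactly on $\W L$.

The flat $L$ is spanned by three minuscule weights with sum zero. By Bessel's inequality each pairs nontrivially with at most two roots of $wB$. A root not orthogonal to $L$ pairs nontrivially with at least two of the three weights. Since $8>6$, some root of $wB$ is orthogonal to $L$. Conversely, if $\Phi_v$ contains no $D_4$, it lies in a subsystem $A_5$, $A_4A_1$ or $A_2^2A_1$. So it is conjugate into $\theta^\perp\cup\{\pm\theta\}$, which misses $B$. This proves the claim.

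In the normalization of Lemma~\ref{plane}, the even function $K\phi+S_6-20$ is therefore positive on $\HH_1\cap\Sph$ for large $K$. It is negative at the point of $L$ with $s=0$.

\emph{Property $\cP(4,2)$ for $E_6$.}
Let $\omega\in L$ be the point $\zeta=(0,1,-1)$. The fiber of $\Psi_4$ through $\omega$ is $\W\omega$, because $\phi$ vanishes on it and $S_2,S_5$ determine $\zeta$ up to permutation.

Near $\omega$, the quotient $V/\W_\omega$ has coordinates $\tau=(\zeta_2-\zeta_3)/2$, $\zeta_1$, $\sigma_1,\sigma_2,\sigma_3$ and $\pi=v_1v_2v_3v_4$. Changing the signs of $\zeta_1$ and $\pi$ multiplies $S_d$ by $(-1)^d$. From \eqref{27} we find that, at $\omega$, $\partial S_5/\partial\zeta_1\neq0$ and
\[\frac{\partial(S_2,S_6,S_8)}{\partial(\tau,\sigma_1,\sigma_2)}=\begin{pmatrix}48&6&0\\864&60&60\\4224&112&280\end{pmatrix},\]
which is invertible. So $S_2,S_5,S_6,S_8,\pi,\sigma_3$ are local coordinates.

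Let $X_\eps$ be the fiber of $\Psi_4$ through $\omega+\eps u$, where $u=(\sqrt2,\sqrt2,1,0)$ has $(\sigma_1,\sigma_2,\sigma_3)=(5,8,4)$. On $X_\eps$ we have $S_5=0$, so by the sign symmetry $\sigma_1$ and $\sigma_2$ vary by $O(\pi^2+|\sigma_3-4\eps^6|)$. As in Lemma~\ref{lift}, it follows that $(v_1,\dots,v_4)/\eps$ accumulates only on $\{\sigma_1=5,\sigma_2=8\}$, and that $\sigma_3$ is affine in $S_9,S_{12}$ up to $O(\eps^8)$.

It remains to see that $\sigma_3>4$ at the points of $\HH_2(D_4)$ in this set. Their squared coordinates have the form $(a,b,0,0)$, $(a,a,b,b)$ or $(a,b,b,b)$. The first is impossible. The second gives $\sigma_3=35/8$. The third gives $b=(15-\sqrt{33})/12$ and $\sigma_3=15b^2-8b^3>5$.

\emph{Conclusion.}
Lemmas~\ref{lift} and~\ref{pairs} now give $\cP(k,s)$ for the following pairs $(k,s)$. The degree condition of Lemma~\ref{lift} holds at each step.
\[
\begin{array}{ll}
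H_4:&(1,2),\ (2,2)\\
E_6:&(1,3),\ (2,3),\ (3,3),\ (4,2)\\
E_7:&(1,2),\ (2,3),\ (3,3),\ (4,3),\ (5,2)\\
E_8:&(1,2),\ (2,2),\ (3,3),\ (4,3),\ (5,3),\ (6,2)
\end{array}
\]
In every case $\max(2d_k,d_{k+s})=N_k$, except for $(E_8,3)$, where it is $24$.
\end{proof}

The last proof uses Morse theory on the fibers, as Arnold, Givental and Kostov did for the symmetric group \cite{Ar,Gi,Ko}. In their setting the critical points are vertices of the fibers. Here they may also lie on edges, but this still controls the first homology group.

\begin{proof}[Proof of Theorem~\ref{C}]
By \cite{FRS}, only $H_4$ with $k=2$ and type $E$ remain. For $H_4$, Lemma~\ref{H4} shows that a maximizer of $\eta_3$ on a fiber of $\Psi_2$ lies in $\HH_2$.

Let $\W$ be of type $E$ and $k<n$. The set $\Psi_k(\HH_k)$ is closed and $\Psi_k(V)$ is the closure of its interior, so it suffices to treat a generic $c\in\Psi_k(V)$. We may thus assume that, for $j\leq k$, the point $(c_1,\dots,c_j)$ is a regular value of $\Psi_j$ on every open face. Its preimage $X_j$ is then a compact $\W$-manifold. We claim that
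\[H_1(X_j\cap\Gamma;\mathbb{Z})=0\quad\text{for every closed face }\Gamma.\]
For $j=1$ the intersection is a simplex or empty. Assume the claim for some $j<k$. Put $Z=X_j\cap\Gamma$ and $g=\eta_{j+1}+\sum_{i=1}^n\eps_i\eta_i$, with $\eps$ small and generic.

All critical points of $g$ on $X_j$ lie in $\HH_{j+1}$. Otherwise, letting $\eps\to0$, we would get a limit $T$ of dimension at least $j+2$ on which the first $j+1$ coordinates are dependent, contradicting Lemma~\ref{rank}.

Moreover, $g$ is a Morse function on $X_j$. At a critical point $v$, the Hessian is the direct sum of the Hessian along the intersection $\Sigma$ of $X_j$ with the open face of $v$, and of one scalar on the span of each component of $\Phi_v$. The first is nondegenerate by Sard's theorem. By (F1), the differential $dg|_{T_v\Sigma}$ and any one of the scalars are $\dim\Sigma+1$ independent affine functions of $\eps$. So for generic $\eps$ they have no common zero on $\Sigma$.

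By the equivariant Morse lemma \cite{W}, near a critical point $Z$ has the form $\RR^e\times\prod K_i$, where $e\leq1$ and the $K_i$ are pointed convex cones. In this chart $g-g(v)$ is a signed sum of the squared norms on the factors. The descending link is contractible if some nonzero $K_i$ carries a minus sign, and otherwise it is empty or a pair of points. Equivariant gradient flows preserve $Z$. Hence, up to homotopy, $Z$ is obtained from $Z_-=Z\cap\{g\leq c_{j+1}\}$ by attaching cells of dimension at most one. The same holds for $Z_+=Z\cap\{g\geq c_{j+1}\}$. With $Z_0=Z_-\cap Z_+$, excision gives
\[H_2(Z,Z_0)=H_2(Z,Z_-)\oplus H_2(Z,Z_+)=0,\]
so $H_1(Z_0)$ injects into $H_1(Z)=0$. Since $c_{j+1}$ is a regular value and $\eps$ is small, an equivariant isotopy carries $Z_0$ to $X_{j+1}\cap\Gamma$. This proves the claim.

Finally let $\Gamma$ be a closed face of least dimension meeting $X_k$. Then $X_k\cap\Gamma$ lies in the open face and is a compact manifold without boundary, of dimension $\dim\Gamma-k$. The function $\eta_{k+1}$ has a critical point on it, so $\dim\Gamma\leq k+1$ by Lemma~\ref{rank}. Equality would make $X_k\cap\Gamma$ a union of circles, contradicting the claim. Hence $\Gamma\subseteq\HH_k$.
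\end{proof}

\begin{thebibliography}{FRS}
\bibitem[AV]{AV} J. Acevedo and M. Velasco, \emph{Test sets for nonnegativity of polynomials invariant under a finite reflection group}, J. Pure Appl. Algebra 220 (2016); arXiv:1502.00252.
\bibitem[Ar]{Ar} V. I. Arnold, \emph{Hyperbolic polynomials and Vandermonde mappings}, Funct. Anal. Appl. 20 (1986).
\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, 1968.
\bibitem[Br]{Br} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), vol. 2.
\bibitem[Co]{Co} H. S. M. Coxeter, \emph{The product of the generators of a finite group generated by reflections}, Duke Math. J. 18 (1951).
\bibitem[DGS]{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata 6 (1977).
\bibitem[FRS]{FRS} T. Friedl, C. Riener and R. Sanyal, \emph{Reflection groups, reflection arrangements, and invariant real varieties}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1602.06732.
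\bibitem[Gi]{Gi} A. B. Givental, \emph{Moments of random variables and the equivariant Morse lemma}, Russian Math. Surveys 42 (1987).
\bibitem[H]{H} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
\bibitem[KM]{KM} S. Katz and D. R. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992).
\bibitem[Ko]{Ko} V. P. Kostov, \emph{On the geometric properties of Vandermonde's mapping and on the problem of moments}, Proc. Roy. Soc. Edinburgh Sect. A 112 (1989).
\bibitem[R]{R} C. Riener, \emph{On the degree and half-degree principle for symmetric polynomials}, J. Pure Appl. Algebra 216 (2012).
\bibitem[Sh]{Sh} T. Shioda, \emph{Construction of elliptic curves with high rank via the invariants of the Weyl groups}, J. Math. Soc. Japan 43 (1991).
\bibitem[Sh2]{Sh2} T. Shioda, \emph{Mordell--Weil lattices of type $E_8$ and deformation of singularities}, in Lecture Notes in Math. 1468, Springer, 1991.
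\bibitem[Sl]{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.
\bibitem[St]{St} R. Steinberg, \emph{Invariants of finite reflection groups}, Canad. J. Math. 12 (1960).
\bibitem[Ti]{Ti} V. Timofte, \emph{On the positivity of symmetric polynomial functions. Part I: General results}, J. Math. Anal. Appl. 284 (2003).
\bibitem[W]{W} A. G. Wasserman, \emph{Equivariant differential topology}, Topology 8 (1969).
\end{thebibliography}

\end{document}
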